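# Chaotic Evolution in the Multiple Spherical Branes Cosmological Scenario

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact solutions of Einstein's equation in $D\ge4$ dimensions are constructed in which concentric $(D-2)$-branes, with different cosmological constants between them, cross infinitely many times. Crossings at small relative velocity are shown to obey an exact three-term recurrence for the mass between two neighbouring branes. The recurrence is solved near an escape threshold and near resonances of positive twist, without assuming that either brane is light. Near a threshold, every sequence of sufficiently large integers occurs as the sequence of lengths of the cosmological cycles. In both cases the evolution contains a hyperbolic horseshoe, has positive topological entropy, and has no analytic first integral. Examples are given in every dimension. They include a $D=5$ universe that goes through a prescribed list of cycles and then accelerates, and $D=4$ solutions with oscillatory motion of Sitnikov type.

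## I. Introduction

A closed Friedmann universe with a given equation of state has a simple history. Its scale factor obeys one first-order equation, and if it bounces and recollapses it repeats the same cycle for ever. This remains true when the universe is a single spherical brane in a higher-dimensional bulk [1]. It is natural to ask whether other branes can give it a richer history.

Jardim, Landim, Alencar and Costa Filho [2] found the metric of $n$ concentric branes with different cosmological constants between them, together with an evolution law for each brane. They later studied its oscillating and expanding solutions [3]. Their construction requires the branes to keep their order. In that regime Birkhoff's theorem makes the branes independent of each other [4]. They exchange energy only when they cross.

The law of a single crossing is known [5–8], but the effect of many crossings has been studied mostly by numerical integration. Chaotic behaviour was observed for two Newtonian shells [9,10], for two relativistic shells around a black hole [11], and for two shells in anti-de Sitter space [12]. The closest analytic work is that of Barkov, Bisnovatyi-Kogan, Neishtadt and Belinski [13]. For Newtonian shells, one of them of negligible mass, they obtained scaling laws from KAM theory and the phase expansion criterion. They also found that the return map has a square-root singularity when the shells can graze. They noted that neither tool applies in that case, and that no general theory seemed to be available. We know of no proof of chaos for crossing shells or branes in general relativity.

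Here we give such a proof, and it uses the grazing singularity. We extend the scenario of [2] to exact solutions with infinitely many crossings, and show that the lengths of their cycles can be prescribed freely (Theorems 1 and 2). It follows that the evolution law of crossing branes is not integrable (Theorem 3). The dimension, the equations of state and the cosmological constants are arbitrary, subject to explicit conditions on the motion of the separate branes.

The coding of long excursions by integers goes back to Sitnikov, Alekseev and Moser [14]. Our way of solving the recurrence is the anti-integrable method of Aubry and Abramovici [15]. Grazing singularities, and horseshoes near them, are known for mechanical impact oscillators [16].

Section II recalls the equations of motion and the crossing law. Section III derives the recurrence and Sec. IV solves it. Section V verifies the hypotheses in explicit scenarios, and Sec. VI contains the conclusions.

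## II. Motion and Crossing of Spherical Branes in $D$ Dimensions

Put $\nu=D-3$. In each region between branes the metric is

$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2_{D-2},\qquad f=1-\mu r^{-\nu}-\lambda r^2, \tag{1}$$

where $\mu=2G_DM$ and the cosmological constant is $(D-1)(D-2)\lambda/2$.

Brane $i$ has radius $R_i$ and carries a perfect fluid. Its surface density $\sigma_i(r)$ is any positive real analytic function. Energy conservation fixes the ratio $\gamma_i$ of pressure to density by $r\sigma_i'=-(D-2)(1+\gamma_i)\sigma_i$. We write $k_i=\kappa_Dr\sigma_i/(D-2)$, with $\kappa_D$ the gravitational coupling.

We use Israel's junction conditions [17] in place of the distributional evolution law of [2], so no normal pressure appears. Let $\mathbf n_i$ be the outward unit normal of the brane, and put $X=\nabla r$ and $\beta=\mathbf n_i\cdot X$. The junction conditions reduce to

$$X_{\rm out}=X_{\rm in}-k_i\mathbf n_i. \tag{2}$$

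Since $X\cdot X=f$, this gives

$$\beta_{\rm in/out}=\frac{f_{\rm in}-f_{\rm out}}{2k_i}\pm\frac{k_i}{2},\qquad \dot R_i^2=\beta^2-f, \tag{3}$$

where the dot is the proper time derivative and the last equation holds on either side. As in [2], we stay away from horizons: we assume $f>0$ and $\beta>0$ on both sides of each brane, before and after crossings.

If no two branes meet, every $\mu$ is constant and (3) is solved by quadrature. We therefore take two neighbours among the $n$ branes, call them 1 and 2, and suppose that no other brane meets them. The others then enter only through the fixed functions $f_-$ and $f_+$ of the regions just inside and just outside the pair. The region between the two has parameters $(\mu,\lambda)$ when brane 1 is the inner one, and $(\tilde\mu,\tilde\lambda)$ when it is the outer one. The four constants $\lambda_-,\lambda,\tilde\lambda,\lambda_+$ are arbitrary.

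Crossings are transparent, as in [6,11,12]. Each brane keeps its velocity and its density, and the four regions fit together with no conical defect. By (2), at the crossing event

$$X=X_--k_1\mathbf n_1,\qquad \tilde X=X_--k_2\mathbf n_2,\qquad X_+=X_--k_1\mathbf n_1-k_2\mathbf n_2 .$$

Let $\chi$ be the relative rapidity, so that $\mathbf n_1\cdot\mathbf n_2=\cosh\chi$. Squaring gives $f_-+f_+-f-\tilde f=2k_1k_2\cosh\chi$, that is,

$$\mu+\tilde\mu-\mu_--\mu_+=Q(r,\chi)\equiv 2k_1k_2r^{\nu}\cosh\chi+(\lambda_-+\lambda_+-\lambda-\tilde\lambda)r^{D-1}. \tag{4}$$

This is the known crossing law [5–8]. It determines the continuation uniquely. Conversely, with $\tilde X$ defined as above, both outgoing branes satisfy (2).

## III. Exact Recurrence for Grazing Crossings

### A. When the branes meet

While brane 1 is the inner one, both branes move in the time $t$ of the middle region. On the sides facing that region,

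$$\beta_1=\frac{f_--f}{2k_1}-\frac{k_1}{2},\qquad \beta_2=\frac{f-f_+}{2k_2}+\frac{k_2}{2},\qquad \left|\frac{dR_i}{dt}\right|=v_i=f\tanh\theta_i, \tag{5}$$

where $\theta_i\ge0$ is defined by $\cosh\theta_i=\beta_i/\sqrt f$. These are explicit functions of $(r,\mu)$. We make three assumptions at some value $\mu=\mu_*$. They then hold for nearby $\mu$.

- **(H1) Overlap.** Brane 1 oscillates with period $T_1$ between two simple turning points, the larger being $a_1$. Brane 2 bounces at a simple turning point $a_2$ strictly between those two, and $\beta_2^2>f$ on $(a_2,a_1]$.
- **(H2) One grazing radius.** The function $b=\beta_2-\beta_1$ has exactly one zero $r_*$ in $[a_2,a_1]$, and it is simple.
- **(H3) Attraction.** $\partial_rQ(r_*,0)<0$.

If the jumps of the cosmological constant are additive, $\tilde\lambda=\lambda_-+\lambda_+-\lambda$, then $r\partial_r\ln Q=-\nu-(D-2)(\gamma_1+\gamma_2)$. In that case (H3) holds, for instance, for all non-negative pressures.

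For $a_2\le r\le a_1$ define

$$S_1=\int_r^{a_1}\frac{dr}{v_1},\qquad S_2=\int_{a_2}^{r}\frac{dr}{v_2},\qquad S=S_1+S_2,\qquad w(\mu)=\max_rS(r,\mu). \tag{6}$$

We have $b(a_2)<0<b(a_1)$, and $\partial_rS=v_2^{-1}-v_1^{-1}$ is $-b$ times a positive function. Hence $S$ has a single maximum, which lies at $r_*$ and is nondegenerate, and $w$ is analytic.

For the moment let the branes move freely, ignoring crossings. Suppose that brane 1 has a maximum at time $t_1$ and brane 2 has a minimum at time $t_2$. We call $x=t_1-t_2$ the *offset* of this pair of extrema. A meeting at radius $r$ associated with this pair requires $t_1\pm S_1=t_2\pm S_2$, and every meeting is associated with some pair. Since $|S_1-S_2|\le\max\{S(a_2),S(a_1)\}<w$, we find:

- For $|x|>w$ there is no meeting.
- For $x$ slightly below $w$ there are exactly two, at the two roots of $S(r)=x$. Both branes are expanding, and the smaller root comes first.
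- For $x$ slightly above $-w$ we have the time reverse of this.

Condition (H2) is automatic when the overlap is slight. Suppose that for some parameters the two ranges just touch, $a_1=a_2$. There $\beta_1^2-f$ has negative slope and $\beta_2^2-f$ has positive slope, so $\partial_r(\beta_2^2-\beta_1^2)>0$. For all nearby parameters with $a_2<a_1$ it follows that

$$\text{(H1) and (H2) hold, and }\quad w=O\big(\sqrt{a_1-a_2}\,\big). \tag{7}$$

### B. A single graze

We now follow the true motion for $x$ slightly below $w$. States in which both branes are at the same radius and expanding are labelled by $(r,\mu)$, and we work near $(r_*,\mu_*)$. We write $A\doteq B$ when $A/B$ extends to a positive analytic function near that state. With $\chi=\theta_2-\theta_1$, Sec. III A gives

$$\chi\doteq b\doteq r-r_*(\mu),\qquad w-S\doteq\chi^2 . \tag{8}$$

Thus $(\mu,\chi)$ are analytic coordinates, and brane 1 overtakes brane 2 when $\chi<0$.

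The crossing law (4) is an analytic map $(r,\mu)\mapsto(r,\tilde\mu)$ that preserves $\chi$. Its inverse is given by the same law, so it is also analytic. In the exchanged order put

$$\tilde b=\tilde\beta_1-\tilde\beta_2,\qquad \tilde\beta_1=\frac{\tilde f-f_+}{2k_1}+\frac{k_1}{2},\qquad \tilde\beta_2=\frac{f_--\tilde f}{2k_2}-\frac{k_2}{2}.$$

Adding $b$ gives an identity in $r$, $\mu$ and $\tilde\mu$:

$$b+\tilde b=\frac{k_1+k_2}{2k_1k_2r^\nu}\Big[Q(r,0)-(\mu+\tilde\mu-\mu_--\mu_+)\Big]. \tag{9}$$

At the grazing state both $b$ and the bracket vanish, so $\tilde b=0$. Differentiating (9) there and using $\partial_rb>0$ and (H3), we get $\partial_r\tilde b<0$. Hence $\tilde b$ has a simple zero $\tilde r_*(\tilde\mu)$, and $\chi\doteq-\tilde b\doteq r-\tilde r_*$.

After the crossing, brane 1 reaches a radius $\hat r$ ahead of brane 2 by the time

$$\int_r^{\hat r}\big(\tilde v_2^{-1}-\tilde v_1^{-1}\big)\,dr .$$

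The integrand is $\doteq\tilde b$, so its primitive has a nondegenerate maximum at $\tilde r_*$. By the analytic Morse lemma, the lead returns to zero at a radius $\hat r$ that is analytic in $(r,\tilde\mu)$, with $\hat r-\tilde r_*=-(r-\tilde r_*)+O\big((r-\tilde r_*)^2\big)$. If $\hat\chi$ is the relative rapidity there, then

$$\hat r-r\doteq-\chi,\qquad \hat\chi\doteq-\chi .$$

For $\chi<0$ the branes therefore cross again at $\hat r>r$ and recover their original order. We call this double crossing a *graze*.

Let $\mu'$ be the middle mass after the graze. Subtracting (4) at the two crossings eliminates $\tilde\mu$:

$$\mu'-\mu=Q(\hat r,\hat\chi)-Q(r,\chi)\doteq\chi . \tag{10}$$

The last step uses (H3) and the fact that $Q$ is even in $\chi$. So a graze of expanding branes lowers the middle mass, and $(\mu,\mu')$ are analytic coordinates on the set of such grazes.

The incoming free motion has offset $S(r,\mu)$, and the outgoing one has offset $S(\hat r,\mu')$. For $\mu>\mu'$ define

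$$d(\mu,\mu')=w(\mu)-S(r,\mu),\qquad d(\mu',\mu)=w(\mu')-S(\hat r,\mu').$$

By (8) and (10), both are $\doteq(\mu-\mu')^2$. Setting $d=0$ on the diagonal, we obtain a $C^1$ function on $I_0\times I_0$, where $I_0$ is a small closed interval centred at $\mu_*$. Off the diagonal it is analytic and satisfies

$$0<d(\mu,\mu')\le C(\mu-\mu')^2,\qquad \partial_{\mu'}d(\mu,\mu')\neq0 . \tag{11}$$

Time reversal gives the grazes of contracting branes, which raise the middle mass. The two cases combine as follows. For any $\mu\ne\mu'$ in $I_0$ there is an exact graze taking $\mu$ to $\mu'$. With $s=\operatorname{sign}(\mu-\mu')$, its offsets are

$$x_{\rm in}=s\,[w(\mu)-d(\mu,\mu')],\qquad x_{\rm out}=s\,[w(\mu')-d(\mu',\mu)] . \tag{12}$$

The graze begins at the first of the two meetings of the incoming free motion. It ends at the second of the two meetings of the outgoing one.

### C. A sequence of grazes

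Let $\mu_j$ be the middle mass between grazes $j$ and $j+1$, and let

$$s_j=\operatorname{sign}(\mu_{j-1}-\mu_j). \tag{13}$$

Suppose that in this interval brane 1 makes $N_j$ oscillations and brane 2 makes $L_j$, with period $T_2$. The offset then changes by $N_jT_1-L_jT_2$. Define

$$\rho=T_2/T_1,\qquad W=w/T_1,\qquad \delta(\mu,\mu')=d(\mu,\mu')/T_1(\mu).$$

Matching the offsets (12) gives

$$\rho(\mu_j)=\Phi_j\equiv\frac{N_j+(s_j-s_{j+1})W(\mu_j)+s_{j+1}\delta(\mu_j,\mu_{j+1})-s_j\delta(\mu_j,\mu_{j-1})}{L_j}. \tag{14}$$

No approximation has been made. Conversely, take a solution of (14) that satisfies (13). Suppose also that between grazes every other pair of extrema has offset $|x|>w$. Then the free motions and the grazes join into an exact solution of Einstein's equation. Each interval contains at least one oscillation, so a two-sided sequence gives a solution for all proper times of both branes.

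## IV. General Solution of the Recurrence

Fix the labels $N_j$, $L_j$, $s_j$. Let $K>0$ bound, on $I_0^3$, the sum of the absolute values of the three partial derivatives of the numerator in (14). It does not depend on the labels. Suppose that on an interval $I\subset I_0$ we have, for all $j$,

$$L_j|\rho'|\ge4K,\qquad \Phi_j(\bar I^{\,3})\subset\rho(I). \tag{15}$$

Then $(\mu_j)\mapsto(\rho^{-1}(\Phi_j))$ is a contraction of $\bar I^{\,\mathbb Z}$ in the supremum norm, with constant $1/4$. So (14) has a unique solution with values in $I$.

Let $\Delta_j$ be the difference of two such solutions whose equations at index $j$ have the same labels. Then $|\Delta_j|\le\frac14\max(|\Delta_{j-1}|,|\Delta_j|,|\Delta_{j+1}|)$, and hence

$$|\Delta_j|\le\tfrac14\max\big(|\Delta_{j-1}|,|\Delta_{j+1}|\big). \tag{16}$$

The same inequality holds for solutions of the linearized recurrence. We now check (15), (13) and the absence of other meetings in two situations.

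### A. Near an escape threshold

We call $\mu_*$ a *threshold* if two conditions hold:

- For $\mu\le\mu_*$ close to $\mu_*$, brane 2 has no outer turning point at which it reverses its motion.
- For $\mu$ slightly above $\mu_*$ it oscillates, with $T_2\to\infty$ and $T_2'/T_2\to-\infty$ as $\mu\downarrow\mu_*$.

Then $\rho\to\infty$ and $\rho'\to-\infty$. Assume also that $W_*=W(\mu_*)<1/2$, which means that some relative phases avoid contact.

Take $L_j=1$ and any sequence of integers $N_j$. Choose the signs so that

$$s_j=\operatorname{sign}(N_j-N_{j-1})\ \text{ if }N_j\ne N_{j-1},\qquad s_j=-s_{j-1}\ \text{ if }N_j=N_{j-1}.$$

Write $\Phi_j=N_j+(s_j-s_{j+1})W_*+e_j$. Choose $\eta>0$ so small that $|e_j|<W_*/2$ and $W<1/2$ whenever all the masses are within $\eta$ of $\mu_*$, and that $\rho'\le-4K$ on $I=(\mu_*,\mu_*+\eta]$. If every $N_j\ge N_*\equiv\rho(\mu_*+\eta)+2$, then (15) holds and (14) has a solution.

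To check the signs, we compute

$$s_j[\rho(\mu_j)-\rho(\mu_{j-1})]=|N_j-N_{j-1}|+(2-s_js_{j-1}-s_js_{j+1})W_*+s_j(e_j-e_{j-1}).$$

The first two terms are non-negative. Either the first is at least $1$, or $s_js_{j-1}=-1$ and the second is at least $2W_*$. The last term is smaller than $W_*$ in absolute value. So the sum is positive, and (13) follows because $\rho$ is decreasing.

There is no other meeting. Every bounce of brane 2 takes part in a graze, and its offsets from the other maxima of brane 1 exceed $T_1-w>w$ in absolute value.

The sequence may also stop. If it ends at $j_1$, fix $\mu_{j_1+1}$ at any value in $[\mu_*-\eta,\mu_*]$ and set $s_{j_1+1}=+1$. If it begins at $j_0$, fix $\mu_{j_0-1}$ in the same way and set $s_{j_0}=-1$. The contraction and the estimates are unchanged, and (13) is immediate at the ends. We have proved the following.

**Theorem 1.** *Assume (H1)–(H3) and $2w<T_1$ at a threshold $\mu_*$. There is a number $N_*$ such that every two-sided sequence of integers $N_j\ge N_*$ is realized by an exact solution, defined for all proper times. In it the branes graze once at each bounce of brane 2, and brane 1 makes exactly $N_j$ oscillations during the $j$-th cycle of brane 2. The sequence may instead terminate at either end or at both. At a terminal end, brane 2 arrives or departs with any prescribed middle mass in $[\mu_*-\eta,\mu_*]$ and has no further cycles.*

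By (7), the conditions (H1), (H2) and $2w<T_1$ hold as soon as the threshold orbit begins to overlap the range of an oscillating, attracting inner brane.

### B. Near a resonance

Suppose now that both branes oscillate at $\mu_*$, and that

$$\rho(\mu_*)=p/q\ \text{ in lowest terms},\qquad \rho'(\mu_*)>0,\qquad 2qw<T_1 . \tag{17}$$

The second condition is what we mean by positive twist. For a large integer $L$, choose

$$s_j=(-1)^j,\qquad L\le L_j\le2L,\qquad pL_j\equiv s_j\pmod q,\qquad N_j=\frac{pL_j-s_j}{q}. \tag{18}$$

With $\delta_\pm=\delta(\mu_j,\mu_{j\pm1})$, Eq. (14) becomes

$$\rho(\mu_j)=\frac pq-s_j\frac{G_j}{L_j},\qquad G_j=\frac1q-2W(\mu_j)+\delta_++\delta_- . \tag{19}$$

On a small closed interval $I$ centred at $\mu_*$, both $\rho'$ and $G_j$ lie between positive constants. So (15) holds for large $L$. The solution has $\operatorname{sign}(\mu_j-\mu_*)=-s_j$, which gives (13). It also has $\mu_j-\mu_*=O(L^{-1})$, so $\delta_\pm=O(L^{-2})$ by (11).

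It remains to exclude other meetings. Consider the $l$-th bounce of brane 2 after graze $j$, with $0\le l\le L_j$. By (12) and (19), its offset $x$ from any maximum of brane 1 satisfies

$$s_j\frac{x}{T_1}\equiv\xi_l\equiv W-\delta_-+l\,\frac{G_j}{L_j}\pmod{1/q}.$$

The end values are $\xi_0=W-\delta_-$ and $\xi_{L_j}=1/q-W+\delta_+$. The step $G_j/L_j$ is of order $L^{-1}$, so it exceeds $\delta_\pm$ for large $L$. Hence $W<\xi_l<1/q-W$ for $0<l<L_j$, and these bounces have $|x|>w$. For $l=0$ and $l=L_j$ only one maximum has $|x|\le w$, because $2w<T_1$. This proves:

**Theorem 2.** *Assume (H1)–(H3) and (17). For every sufficiently large $L$, each sequence $L_j$ satisfying (18) is realized by an exact solution, defined for all proper times. In it brane 2 completes exactly $L_j$ cycles between grazes $j$ and $j+1$, and there are no other crossings.*

Such resonances typically accumulate at the onset of overlap. Suppose that the two ranges touch at $\mu_0$, that $(a_1-a_2)'(\mu_0)\ne0$ and $\rho'(\mu_0)>0$, and that $\partial_rQ<0$ at the touching radius.

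For almost every real number $y$, the even and the odd partial quotients of its continued fraction are both unbounded, because the Gauss map is mixing. So there are fractions on either side of $y$ with $q^2|y-p/q|\to0$. If $\rho(\mu_0)$ is such a number, (7) gives $qw\to0$ along these fractions. Theorem 2 then applies at infinitely many resonances tending to $\mu_0$.

### C. Horseshoes and non-integrability

In either theorem, let the label ($N_j$ or $L_j$) range over one finite set for even $j$ and over another for odd $j$, each with at least two elements. In Theorem 1, take all the even labels larger than all the odd ones. Then $s_j=(-1)^j$ in both cases.

By (10), the states that begin a graze of expanding branes form a connected two-dimensional section

$$\Sigma=\{(\mu_{-1},\mu_0)\in(\operatorname{int}I_0)^2:\ \mu_{-1}>\mu_0\}.$$

Taking $I\subset\operatorname{int}I_0$, let $\mathcal H\subset\Sigma$ be the set of states of the solutions just constructed. The inequalities that exclude other meetings are strict, and $\Phi_j$ has nonzero derivatives with respect to $\mu_{j\pm1}$ by (11). So near $\mathcal H$ the return map $\Pi:(\mu_{-1},\mu_0)\mapsto(\mu_1,\mu_2)$ is an analytic local diffeomorphism, determined by (14).

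*Symbolic dynamics.* If two label sequences agree for $|j|\le m$, iterating (16) shows that their points in $\mathcal H$ differ by $O(4^{-m})$. The map from labels to $\mathcal H$ is therefore continuous. It is injective, since a state determines its whole history. By compactness it is a homeomorphism, and it conjugates $\Pi|_{\mathcal H}$ to the full shift on pairs of labels.

*Hyperbolicity.* For a nonzero solution of the linearized recurrence, (16) shows that

$$|\Delta_j|\ge|\Delta_{j-1}|\ \Longrightarrow\ |\Delta_{j+1}|\ge4|\Delta_j|,$$

and the same holds with time reversed. The cone $|\Delta_0|\ge|\Delta_{-1}|$ is thus mapped strictly into itself and expanded by $\Pi$. The complementary cone has the same property under $\Pi^{-1}$. By the cone criterion [18], $\mathcal H$ is uniformly hyperbolic.

*First integrals.* Let $F$ be conserved by the evolution and real analytic on $\Sigma$. The shift has a dense orbit, so $F$ is constant on $\mathcal H$. If $F$ were not constant on $\Sigma$, this level set would be a smooth curve away from a discrete set. It would then be a smooth curve near some point $z$ of the Cantor set $\mathcal H$.

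Change one label of $z$ in the distant future. This gives points of $\mathcal H$ tending to $z$ with $|\Delta_{-1}|\le|\Delta_0|/4$, since otherwise (16) would make $|\Delta_j|$ unbounded as $j\to-\infty$. Changing one label in the distant past gives points with $|\Delta_0|\le|\Delta_{-1}|/4$. A smooth curve cannot contain both families, so $F$ is constant.

**Theorem 3.** *Under the hypotheses of Theorem 1 or Theorem 2, and at fixed $f_\pm$, the return map has uniformly hyperbolic invariant sets conjugate to full shifts on arbitrarily many symbols. The return times on each set are bounded, so the evolution has positive topological entropy. Every first integral that is real analytic on $\Sigma$ is constant on $\Sigma$.*

For ordered branes the middle mass is an analytic first integral. Theorem 3 says that, once the branes cross in this way, no analytic quantity replaces it.

## V. Explicit Cosmological Scenarios

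To exhibit parameters that satisfy the hypotheses, put $k_i=\epsilon\,m_i(r)r^{-\nu}$. Let the jumps of $\mu$ and $\lambda$ across brane $i$ be $\epsilon E_i$ and $\epsilon\ell_i$, with $\tilde\lambda$ additive. Then

$$\beta_{\rm in/out}=\frac{E_i+\ell_ir^{D-1}}{2m_i}\pm\frac{\epsilon\,m_i}{2r^\nu},\qquad Q(r,0)=2\epsilon^2m_1m_2r^{-\nu}. \tag{20}$$

Terms in $m_i$ proportional to $1$, $r^{-1}$ and $r^{D-2}$ describe dust, radiation and tension. We use $E_1$ in place of $\mu$ as the variable, with $E_1+E_2$ fixed.

Condition (H3) holds if $m_1m_2r^{-\nu}$ has negative derivative at $r_*$. Conditions (H1), (H2) and the inequalities on $w$ are open, so we may check them at $\epsilon=0$. The resulting solutions are exact at each sufficiently small $\epsilon>0$.

When all the $\mu$ and $\lambda$ are $O(\epsilon)$, the limit has $f=1$, and brane $i$ moves in the region

$$U_i(r)\equiv2m_i-\ell_ir^{D-1}\le E_i .$$

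### A. A cyclic universe that ends in acceleration

For any $D\ge4$, take $\mu_-=0$, $(\lambda_-,\lambda,\lambda_+)=(-\epsilon,-2\epsilon,0)$ and

$$m_1=1+\frac{c_1}{r},\qquad m_2=1+\frac{c_2}{r}+r^{D-2},$$

with $c_i>0$. Both branes satisfy the dominant energy condition, and

$$U_1=2+\frac{2c_1}{r}+r^{D-1},\qquad U_2=2+\frac{2c_2}{r}+2r^{D-2}(1-r).$$

For small $c_2$, the function $U_2$ has exactly one minimum and one nondegenerate maximum, at $r_s$. Take $E_2=U_2(r_s)$. The bounce radius $a_2$ is then of order $c_2$, so $m_2'(a_2)<0$.

The function $U_1$ is strictly convex. Choose $c_1$ so small that its minimum lies below $a_2$, and take $E_1$ slightly above $U_1(a_2)$. By (7) and (20), conditions (H1)–(H3) and $2w<T_1$ hold.

For small $\epsilon$, the function $\beta_2^2-f$ has a nondegenerate minimum near $r_s$, whose value has negative derivative with respect to $\mu$. It therefore vanishes at some $\mu_*$. The Morse lemma gives $\beta_2^2-f=z^2-\zeta$ near the minimum, with $\zeta(\mu_*)=0$ and $\zeta'(\mu_*)>0$. For $\zeta>0$, up to an analytic term,

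$$T_2=2\int_{\sqrt\zeta}^{z_0}\frac{g(z,\zeta)\,dz}{\sqrt{z^2-\zeta}},$$

where $g$ is positive and analytic.

Write $g=g(0,\zeta)+zg_1(z,\zeta)$. The first part integrates to $2g(0,\zeta)\operatorname{arccosh}(z_0/\sqrt\zeta)$. The substitution $y=\sqrt{z^2-\zeta}$ shows that the second part is bounded, with derivative $O(|\ln\zeta|)$. Hence

$$T_2\sim g(0,0)\,|\ln\zeta|,\qquad dT_2/d\zeta\sim-g(0,0)/\zeta .$$

For $\mu=\mu_*$ the brane approaches the static radius asymptotically, and for $\mu<\mu_*$ it passes the barrier. Beyond a neighbourhood of $r_s$, Eq. (20) gives $\beta_{\rm out}\ge1+cr$ for some $c>0$ when $\epsilon$ is small, while $f_+\le1$. So the brane expands for ever, with $\dot R_2/R_2\to1-\epsilon/2$. Thus $\mu_*$ is a threshold, and Theorems 1 and 3 apply.

For $D=5$, brane 2 is a closed Friedmann universe containing dust, radiation and vacuum energy. It can go through any infinite list of long cycles. It can also go through any finite list and then enter de Sitter expansion. The bulk has a regular centre and no horizon.

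Any number of rescaled copies of brane 1, with disjoint ranges, may be placed inside the pair. They do not change the limiting equations, so the scenario exists for every $n\ge2$.

### B. Oscillatory motion in four dimensions

Take $D=4$, no cosmological constants, a central mass $\mu_-=1$, and $m_i=\sqrt{1+J_i^2/r^2}$. These are the shells of orbiting particles studied in [11]. At $\epsilon=0$ their particles follow Schwarzschild geodesics with specific energy $E_i/2$ and angular momentum $J_i$.

For shell 2 choose a marginally bound geodesic, $E_2=2$, with large pericentre $a_2$. For shell 1 choose an eccentric bound geodesic with apocentre slightly larger than $a_2$. By (7) and (20), conditions (H1)–(H3) and $2w<T_1$ hold.

With $y=1/r$, the function $\beta_2^2-f$ is analytic at $y=0$. There it equals $E_2^2/4-1$ and has positive $y$-derivative. Let $\mu_*$ correspond to $E_2=2$. For $\mu\le\mu_*$ the shell escapes. For $\mu>\mu_*$ it turns at a point $y_+$, which is analytic in $\mu$ and has a simple zero at $\mu_*$. Up to an analytic term,

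$$T_2=\int_{y_+}^{y_0}\frac{g(y,\mu)\,dy}{y^2\sqrt{y-y_+}}=y_+^{-3/2}\int_1^{y_0/y_+}\frac{g(y_+z,\mu)\,dz}{z^2\sqrt{z-1}},$$

where $g$ is positive and analytic. The last integral has a positive limit and a bounded $\mu$-derivative. So $T_2\to\infty$ and $T_2'/T_2\sim-\tfrac32(\mu-\mu_*)^{-1}$, and $\mu_*$ is a threshold.

Theorems 1 and 3 now establish chaos in the model of [11]. Choosing $N_j\to\infty$ forces $\mu_j\to\mu_*$, and gives exact solutions with

$$\limsup R_2=\infty,\qquad \liminf R_2<\infty .$$

These are general-relativistic counterparts of Sitnikov's oscillatory motions. Terminating sequences give the permanent capture of a shell that arrives from infinity, and ejection after any number of cycles.

### C. Two confined branes

For any $D\ge4$, take both branes from the family $m=1+c/r$, $\ell<0$, so that neither can escape. At $\epsilon=0$ this family is invariant under a common rescaling of $r$ and $t$.

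We first find an orbit of brane 1 with $dT_1/dE_1<0$, using the potential $U_1$ of Sec. V A. At its minimum $r_0$ we have $U_1''=D(D-1)r_0^{D-3}$, which tends to zero with $c_1$. So the period of small oscillations, $2\pi\sqrt{2m_1/U_1''}$, tends to infinity.

At $E_1=3$, on the other hand, the orbit lies in $(0,1)$ and $v_1^2\ge\frac29(3-U_1)$. The function $3-U_1$ is concave, with maximum at least $1/2$ for small $c_1$, so this period stays bounded. Hence, for small $c_1$, we have $dT_1/dE_1<0$ at some intermediate energy. Fix that orbit.

For brane 2, the ratio $T_2/a_2$ is continuous in $E_2$ and tends to infinity with it, since $a_2\to0$, the outer turning point tends to infinity, and $v_2<1$. Fix a large integer $p$. For each $a_2$ slightly below $a_1$, we can choose $E_2$ in a fixed compact interval and then rescale the orbit so that it has minimum radius $a_2$ and period $pT_1$. By compactness and (7), conditions (H1)–(H3) and $2w<T_1$ hold when $a_1-a_2$ is small.

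Finally, multiply $m_1$, $\ell_1$ and $E_1$ by a small constant. The orbits are unchanged, while $dT_1/dE_1$ is divided by that constant. It then dominates $\rho'$ and makes it positive. The resonance persists for small $\epsilon$ by the implicit function theorem. Thus (17) holds with $q=1$, and Theorems 2 and 3 apply.

## VI. Conclusions and Perspectives

The scenario of multiple spherical branes has been extended from ordered branes to branes that cross infinitely often. While the ranges of the branes are disjoint, the evolution is solved by quadratures. When two attracting neighbours begin to overlap, near a threshold or a suitable resonance of positive twist, it becomes chaotic and has no analytic first integral. The proof holds in every dimension $D\ge4$, includes the full backreaction of both branes, and works in the grazing regime that was left open in [13].

For cosmology, this means that the equation of state and the total mass do not fix the duration of a cycle. Any number of past cycles is compatible with many different futures. Near a threshold, these include both endless cycling and accelerated expansion.

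The results have three limitations. They assume exact spherical symmetry and transparent crossings, and static thin shells are known to have non-radial instabilities [19]. The horseshoes have measure zero, so we have not shown that a typical solution is chaotic. Finally, we have not treated negative twist away from a threshold, or branes that cross at every relative phase. These cases, and the simultaneous interaction of three or more branes, are natural next steps.
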